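\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\newcommand\N{\mathbb N}
\newcommand\K{\mathsf K}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\FO{\ensuremath{\mathsf{FO}}}
\newcommand\WFO{\ensuremath{\mathsf{WFO}}}
\newcommand\NWA{\ensuremath{\mathsf{NWA}}}
\newcommand\swNWA{\ensuremath{\mathsf{swNWA}}}
\newcommand\zero{\mathbf 0}
\newcommand\one{\mathbf 1}
\newcommand\Tr{\mathsf{Tr}}
\newcommand\wt{\mathsf{wt}}
\newcommand\src{\mathsf{src}}
\newcommand\tgt{\mathsf{tgt}}
\newcommand\uniq{\mathsf{uniq}}
\newcommand\lmark{{\vartriangleright}}
\newcommand\rmark{{\vartriangleleft}}
\newcommand\sem[1]{\{\!|#1|\!\}}
\newcommand\ite[3]{#1\mathbin{?}#2:#3}

\begin{document}

\title{A Short Proof of the Automata Characterization of Weighted First-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
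\titlerunning{A Short Proof of the Characterization of Weighted First-Order Logic}
\institute{}
\maketitle

\begin{abstract}
Aperiodic automata and first-order logic define the same languages. Droste and Gastin gave a weighted version of this fact for a restricted logic, and Nevatia and Monmege gave one for full weighted first-order logic: it is equivalent to aperiodic nested two-way weighted automata, whether their ambiguity is polynomial or linear, and whether or not they are sweeping. We give a short proof of the latter theorem. It translates two-way automata straight into formulas, by two observations. A run is a concatenation of boundedly many pieces, each determined by its endpoints, and of single steps. Deleting one step per position from such a piece, in monotone order, leaves pieces that visit each position fewer times.
\end{abstract}

\section{Introduction}

By the theorem of Sch\"utzenberger, McNaughton and Papert \cite{Sch65,MP71}, the first-order definable languages are those recognised by finite aperiodic monoids. Weighted logics \cite{DG07} raise the same question for functions on words. It is best asked for the \emph{abstract semantics} \cite{GM18}, which records the multiset of all sequences of weights produced, since an equivalence for this semantics carries over to every way of aggregating the weights.

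Droste and Gastin \cite{DG19} answered it for a logic in which product quantifiers cannot be nested. The matching automata are the aperiodic, polynomially ambiguous one-way weighted automata. (A temporal counterpart of this logic appears in \cite{tCG26}.) Nested products call for automata with pebbles or nested calls \cite{BGMZ14}. Nevatia and Monmege \cite{NM23} showed that the full logic \WFO{} corresponds to aperiodic, polynomially ambiguous nested two-way automata, and that these can be made sweeping and linearly ambiguous.

The hard direction goes from automata to formulas. In \cite{NM23}, a two-way automaton is first simulated by a tower of sweeping automata. Their states are enriched with behaviours of the original automaton, and a case analysis shows that each of them is aperiodic. The sweeps are then translated by the theorem of Droste and Gastin.

Our proof of this direction builds no automaton, so there is no aperiodicity to preserve, and it does not use the theorem of Droste and Gastin. We work in the graph of configurations of the given automaton. Aperiodicity makes reachability in this graph first-order definable (Lemma~\ref{lem:reach}). The weight of a path that is determined by its endpoints is then definable, by a one-line recursion on the number of visits to a position (Lemma~\ref{lem:spine}). Finally, polynomial ambiguity bounds the number of consecutive paths that are not determined by their endpoints (Lemma~\ref{lem:bound}). The only substantial result we import is the theorem of Sch\"utzenberger, McNaughton and Papert.

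Several ingredients have earlier sources. Lemma~\ref{lem:reach} is proved for deterministic machines by Carton and Dartois \cite{CD15}. Cutting a run into monotone parts and excursions, with a recursion bounded by the number of visits, is the idea behind the sweeping simulation of \cite{NM23}, which is the closest ancestor of Lemma~\ref{lem:spine}. Boja\'nczyk and Stefa\'nski \cite{BS20} use a similar induction to decompose two-way transducers. Guessing the borders of boundedly many unambiguous pieces is the strategy of \cite{DG19}, where the pieces come from the strongly connected components of a one-way automaton. Lemma~\ref{lem:bound} replaces these components: it combines the usual obstruction to polynomial ambiguity \cite{WS91} with crossing sequences \cite{RS59,Hen65}. The easy direction follows \cite{BGMZ14,NM23}.

Sections~\ref{sec:logic} and~\ref{sec:aut} recall the logic and the automata, and state the theorem. Section~\ref{sec:l2a} translates formulas into automata. The converse translation is given for unambiguous paths in Section~\ref{sec:unamb}, and in general in Section~\ref{sec:a2l}.

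\section{Weighted First-Order Logic}\label{sec:logic}

Let $\K$ be a set of weights. The finite multisets of words over $\K$ form a semiring $\N\langle\K^*\rangle$, with multiset union as sum and concatenation, counted with multiplicities, as product. Its zero $\zero$ is the empty multiset, and its unit $\one$ contains just the empty word. We identify $k\in\K$ with the multiset containing just $k$. A \emph{series} over a finite alphabet $A$ is a map $A^*\to\N\langle\K^*\rangle$.

\begin{definition}
The formulas of \FO{} and \WFO{} over $A$ are given by
\begin{align*}
\varphi&\Coloneqq\top\mid P_a(x)\mid x\le y\mid\neg\varphi\mid\varphi\wedge\varphi\mid\forall x\,\varphi &&(\FO)\\
\Phi&\Coloneqq\zero\mid\one\mid k\mid\ite{\varphi}{\Phi}{\Phi}\mid\Phi+\Phi\mid\Phi\cdot\Phi\mid\Sigma_x\Phi\mid\Pi_x\Phi\mid\Pi^{-1}_x\Phi &&(\WFO)
\end{align*}
with $a\in A$ and $k\in\K$.
\end{definition}

Given a word $u$ and a valuation $\sigma$ of the free variables by positions of $u$, a formula $\Phi$ has a value $\sem\Phi(u,\sigma)\in\N\langle\K^*\rangle$. Constants, $+$ and $\cdot$ are interpreted in the semiring. The formula $\ite{\varphi}{\Phi}{\Psi}$ has the value of $\Phi$ if $\varphi$ holds, and that of $\Psi$ otherwise. The quantifier $\Sigma_x$ adds the values obtained for $x=1,\dots,|u|$. The quantifiers $\Pi_x$ and $\Pi_x^{-1}$ multiply them, in increasing and in decreasing order of $x$ respectively. A series is \emph{\WFO-definable} if it equals $\sem\Phi$ for a sentence $\Phi$. We abbreviate $\ite{\varphi}{\one}{\zero}$ as $[\varphi]$.

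Automata will read $u$ between two end markers $\lmark,\rmark\notin A$. We may let formulas do the same.

\begin{lemma}\label{lem:markers}
If $\Phi$ is a sentence over $A\cup\{\lmark,\rmark\}$, then the series $u\mapsto\sem\Phi(\lmark u\rmark)$ is \WFO-definable over $A$.
\end{lemma}
\begin{proof}
Use $\lmark$ and $\rmark$ temporarily as names of the two end positions. Replace each $\Pi_x\Psi(x)$ by $\Psi(\lmark)\cdot(\Pi_x\Psi(x))\cdot\Psi(\rmark)$, where $x$ now ranges over the positions of $u$ only. Treat $\Pi_x^{-1}$ in the reverse order, $\Sigma_x$ with sums, and $\forall x$ with conjunctions. Every atomic formula that mentions a marker now has a constant truth value, and we replace it by $\top$ or $\neg\top$.\qed
\end{proof}

\section{Nested Two-Way Weighted Automata}\label{sec:aut}

We recall the model of \cite{NM23}.

\begin{definition}
An \emph{$r$-nested two-way weighted automaton} ($r$-\NWA) over $A$ is a tuple $\A=\langle Q,\Tr,I,F\rangle$, with a finite set $Q$ of states, sets $I,F\subseteq Q$ of initial and final states, and a finite set $\Tr$ of transitions $(p,a,\omega,\mu,q)$. Here $p,q\in Q$, the symbol read is $a\in A\cup\{\lmark,\rmark\}$, and the move $\mu\in\{\leftarrow,\rightarrow\}$ is $\rightarrow$ on $\lmark$ and $\leftarrow$ on $\rmark$. The label $\omega$ is in $\K\cup\{\one\}$ or, if $r>0$ and $a\in A$, it may be an $(r-1)$-\NWA{} over $A\times\{0,1\}$, called a \emph{child} of $\A$.
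\end{definition}

An $r$-\NWA{} is also an $(r+1)$-\NWA, and we write \NWA{} when $r$ is irrelevant. The \emph{descendants} of $\A$ are its children, their children, and so on.

Number the positions of $\lmark u\rmark$ from $0$ to $|u|+1$. A \emph{configuration} is a pair $(i,p)$ of a position and a state. It is initial or final if $p$ is. A \emph{step at position $i$} is a pair $e=(i,\delta)$, where the transition $\delta=(p,a,\omega,\mu,q)$ reads the symbol at $i$. Its source is $\src(e)=(i,p)$, and its target is $\tgt(e)=(i\pm1,q)$ according to $\mu$. Its weight $\wt(e)$ is $\omega$ if $\omega$ is a constant. If $\omega$ is a child $\B$, it is $\sem\B(u,i)$, where $(u,i)$ is the word $u$ with a second component that equals $1$ exactly at position $i$.

A \emph{run} is a path in the graph whose vertices are the configurations and whose edges are the steps. Its weight is the ordered product of the weights of its steps. It is \emph{accepting} if it leads from an initial to a final configuration, at any positions, and \emph{simple} if it repeats no configuration. The value $\sem\A(u)$ is the sum of the weights of the simple accepting runs.\footnote{We allow runs without steps. To forbid them, add the condition $c\ne d$ in \eqref{eq:total}. Section~\ref{sec:l2a} is unaffected, since $I\cap F=\emptyset$ there.}

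\medskip\noindent\textbf{Navigational restrictions.}
An \NWA{} is \emph{sweeping} (an \swNWA) if, in it and in each descendant, the states split into $Q^\rightarrow$ and $Q^\leftarrow$ so that every transition into $Q^\mu$ has move $\mu$, and only transitions on markers lead from one part to the other.

\medskip\noindent\textbf{Ambiguity.}
An \NWA{} is \emph{polynomially ambiguous} if there is a polynomial $P$ such that it and each descendant have at most $P(|u|)$ accepting runs, simple or not, on every word $u$ over their respective alphabets. It is \emph{linearly ambiguous} if $P$ can be taken of degree at most one. In both cases every accepting run is simple, as a cycle could be repeated at will.

\medskip\noindent\textbf{Aperiodicity.}
Consider the runs that start at one end of a word $w\in A^*$, make all their steps in $w$, and end by leaving $w$. The four \emph{behaviours} of $w$ (left-to-left, left-to-right, right-to-left and right-to-right) collect the pairs of first and last states of these runs, according to the sides of entry and exit. Having the same four behaviours is a congruence $\sim_\A$ of finite index \cite{Bir89,CD15}, and $A^*/{\sim_\A}$ is the \emph{transition monoid} of $\A$. A finite monoid is \emph{aperiodic} if each element $x$ satisfies $x^n=x^{n+1}$ for some $n$. An \NWA{} is \emph{aperiodic} if its transition monoid and those of its descendants are.

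\begin{theorem}[\cite{Sch65,MP71}]\label{thm:smp}
A language is \FO-definable if and only if it is recognised by a finite aperiodic monoid, if and only if its minimal deterministic automaton is finite with an aperiodic transition monoid.
\end{theorem}

\noindent\textbf{Results.}
We prove the main theorem of Nevatia and Monmege.

\begin{theorem}[\cite{NM23}]\label{thm:main}
For a series $f$, the following are equivalent:
\begin{enumerate}
\item $f=\sem\A$ for a linearly ambiguous aperiodic \NWA{} $\A$;
\item $f=\sem\A$ for a polynomially ambiguous aperiodic \NWA{} $\A$;
\item $f$ is \WFO-definable;
\item $f=\sem\A$ for a linearly ambiguous aperiodic \swNWA{} $\A$;
\item $f=\sem\A$ for a polynomially ambiguous aperiodic \swNWA{} $\A$.
\end{enumerate}
\end{theorem}

The implications $4\Rightarrow1\Rightarrow2$ and $4\Rightarrow5\Rightarrow2$ are inclusions of classes. It remains to show $3\Rightarrow4$ and $2\Rightarrow3$.

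\section{From the Logic to Automata}\label{sec:l2a}

We prove $3\Rightarrow4$. The formula $\ite{\varphi}{\Phi}{\Psi}$ is equivalent to $[\varphi]\cdot\Phi+[\neg\varphi]\cdot\Psi$, and $\zero,\one$ are equivalent to $[\neg\top],[\top]$. So we may assume that formulas are built from $k$ and $[\varphi]$ by sums, products and quantifiers.

Let $\bar x$ be a list of $m$ variables containing the free variables of $\Phi$. As usual, a word with a valuation of $\bar x$ is encoded over $A\times\{0,1\}^m$. By induction on $\Phi$, for all $\bar x$ at once, we build an automaton that computes $\sem\Phi$ on the encodings of non-empty words. For a sum, take the disjoint union. In the other cases, use the table below, where $\iota$ is the only initial state, $\kappa$ is the only final state, and $*$ stands for any letter. The children $\B,\B'$ are the automata for $\Psi,\Psi'$ and the list $\bar x,y$. Here $y$ is the quantified variable, renamed so that it is not in $\bar x$, or a fresh variable in the last row.
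\[
\renewcommand\arraystretch{1.6}
\begin{array}{l@{\qquad}l@{\qquad}l}
k&\iota\xrightarrow{\lmark,k,\rightarrow}\kappa\\
{[\varphi]}&\iota\xrightarrow{\lmark,\one,\rightarrow}\mathcal D\xrightarrow{\rmark,\one,\leftarrow}\kappa\\
\Sigma_y\Psi&\iota\xrightarrow{*,\B,\rightarrow}\kappa\\
\Pi_y\Psi&\iota\xrightarrow{\lmark,\one,\rightarrow}p\xrightarrow{\rmark,\one,\leftarrow}\kappa&p\xrightarrow{*,\B,\rightarrow}p\\
\Pi^{-1}_y\Psi&\iota\xrightarrow{\rmark,\one,\leftarrow}p\xrightarrow{\lmark,\one,\rightarrow}\kappa&p\xrightarrow{*,\B,\leftarrow}p\\
\Psi\cdot\Psi'&\iota\xrightarrow{\lmark,\one,\rightarrow}p\xrightarrow{*,\B,\rightarrow}q\xrightarrow{\rmark,\one,\leftarrow}q'\xrightarrow{*,\B',\leftarrow}\kappa&q\xrightarrow{*,\one,\rightarrow}q
\end{array}
\]
In the second row, $\mathcal D$ is the minimal deterministic automaton of the encodings that satisfy $\varphi$. It moves right with label $\one$, is entered at its initial state, and is left from its accepting states.

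Each row computes the required value and is sweeping. On any word $v$, valid encoding or not, the third row has $|v|$ accepting runs and the others have at most one. Disjoint unions add these numbers, so the ambiguity is linear.

For aperiodicity, note that a sweeping automaton cannot turn inside a non-empty word $w$ without markers. The left-to-left and right-to-right behaviours of $w^n$ therefore depend only on the first and last letters of $w$, and the two other behaviours come from one-way runs. For $\mathcal D$, these stabilise as $n$ grows, by Theorem~\ref{thm:smp}. In the other rows, the only cycles on letters are self-loops. A one-way run over $w^n$ with $n\ge|Q|$ thus reads some copy of $w$ without changing state, and this copy can be repeated or deleted. Disjoint unions preserve aperiodicity.

It remains to treat the empty word. Given a sentence $\Phi$, take the automaton for $\Sigma_y([\forall z\,y\le z]\cdot\Phi)$. It agrees with $\Phi$ on non-empty words and has no accepting run on $\varepsilon$. For each occurrence of a sequence $k_1\cdots k_n$ in $\sem\Phi(\varepsilon)$, add a disjoint chain of $n+2$ transitions that read $\lmark,\rmark,\lmark,\dots$ alternately, with labels $\one,\one,k_1,\dots,k_n$. Such a chain has one accepting run on $\varepsilon$ and none on other words. It is sweeping, and it is aperiodic because it reads no letter. This proves $3\Rightarrow4$.

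\section{From Unambiguous Paths to the Logic}\label{sec:unamb}

Fix a polynomially ambiguous aperiodic \NWA{} $\A=\langle Q,\Tr,I,F\rangle$. From now on, formulas are evaluated on $\lmark u\rmark$.

We consider relations and functions that depend on $u$ and whose arguments are positions, configurations or steps. Such a relation is \emph{first-order}, and such a function into $\N\langle\K^*\rangle$ is \emph{definable}, if for each choice of the states and transitions in its arguments it is given by a formula of \FO, respectively of \WFO, whose free variables hold the positions. We may quantify or sum over configurations and steps, by combining a quantifier over positions with a finite disjunction or sum. We may also substitute a partial function $g$ with first-order graph into a definable function $H$, by writing $H(g(\bar x))$ as $\sum_b[g(\bar x)=b]\cdot H(b)$.

\begin{lemma}\label{lem:reach}
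The relation ``there is a run from $c$ to $d$'' is first-order.
\end{lemma}
\begin{proof}
Let $c=(i,p)$, $d=(j,q)$ and $X=\{0,i,j,|u|+1\}$. Between consecutive elements of $X$ lie at most three factors of $u$. Split a run from $c$ to $d$ at its visits to $X$. Each piece is a step from $X$ to $X$, or a step into one of the factors followed by a run that realises a behaviour of this factor. So, for fixed $p$ and $q$, the existence of a run depends only on how $0,i,j,|u|+1$ compare, on the symbols at $i$ and $j$, on which factors are empty, and on the $\sim_\A$-classes of the others. These data take finitely many values. Each value is expressible in \FO: for the classes, relativise to the factor the sentences given by Theorem~\ref{thm:smp}.\qed
\end{proof}

Let $G$ be the graph of the configurations and steps that lie on some accepting run on $\lmark u\rmark$. It is acyclic, since otherwise there would be infinitely many accepting runs. Below, configurations, steps and paths are those of $G$, and $c\preceq d$ means that there is a path from $c$ to $d$. By Lemma~\ref{lem:reach}, membership in $G$ and the relation $\preceq$ are first-order.

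A path is \emph{unambiguous} if no other path has the same first and last configurations, and \emph{ambiguous} otherwise. Empty paths are unambiguous, and so are all factors of an unambiguous path. Write $\uniq(c,d)$ if there is exactly one path from $c$ to $d$, and let
\[
U(c,d)=\begin{cases}\text{the weight of the path from $c$ to $d$}&\text{if }\uniq(c,d),\\ \zero&\text{otherwise.}\end{cases}
\]

Say that a step $e$ is \emph{between} $c$ and $d$ if $c\preceq\src(e)$ and $\tgt(e)\preceq d$. In an acyclic graph, two paths with the same endpoints must branch. Hence $\uniq(c,d)$ holds if and only if $c\preceq d$ and no two distinct steps between $c$ and $d$ share their source. In particular, $\uniq$ is first-order. When it holds, the path consists of the steps between $c$ and $d$, and $e$ precedes $e'$ on it if and only if $\tgt(e)\preceq\src(e')$. So the steps of the path and their order are first-order too.

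\begin{lemma}\label{lem:spine}
If the function $e\mapsto\wt(e)$ is definable, then so is $U$.
\end{lemma}
\begin{proof}
The \emph{width} of a path is the largest number of its steps at a single position. It is at most $|Q|$, since $G$ is acyclic. We build definable functions $W_t$ such that $W_t(c,d)=U(c,d)$ whenever there is an unambiguous path of width at most $t$ from $c$ to $d$. Then $U=[\uniq]\cdot W_{|Q|}$.

Let $W_0=\one$, and let $W_{t+1}(c,d)=\one$ if $c=d$. Consider now a non-empty unambiguous path $\pi$ from $c$ to $d$, of width at most $t+1$. Let $\ell$ and $h$ be the least and greatest positions of its steps, and let $s$ be its first step at either $\ell$ or $h$.

Suppose that $s$ is at $\ell$. From $s$ onwards, $\pi$ makes a step at $h$, hence at every position $z\in[\ell,h]$. Let $e_z$ be the first step at $z$ from $s$ onwards. Consecutive steps are at adjacent positions, so the steps $e_z$ occur in increasing order of $z$:
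\[
\pi=\pi'\;e_\ell\,\pi_\ell\;e_{\ell+1}\,\pi_{\ell+1}\cdots e_h\,\pi_h\qquad\text{with }e_\ell=s.
\]
We have singled out one step at every position where $\pi$ has a step. Therefore $\pi'$ and all the $\pi_z$ have width at most $t$. They are unambiguous, being factors of $\pi$. Let $d_z$ be the last configuration of $\pi_z$, that is, $\src(e_{z+1})$ for $z<h$ and $d$ for $z=h$. The weight of $\pi$ is then
\begin{equation}\label{eq:spine}
W_t(c,\src(s))\cdot\Pi_z\Bigl(\ite{(\ell\le z\le h)}{\wt(e_z)\cdot W_t(\tgt(e_z),d_z)}{\one}\Bigr).
\end{equation}
If $s$ is not at $\ell$, the mirror argument gives the same expression with $\Pi_z^{-1}$ in place of $\Pi_z$, where now $d_z=\src(e_{z-1})$ for $z>\ell$ and $d_\ell=d$.

We defined $\ell,h,s,e_z,d_z$ and the two cases from $c,d,z$ by first-order conditions on the steps of $\pi$ and their order. So a conditional that chooses between \eqref{eq:spine} and its mirror image defines $W_{t+1}(c,d)$.\qed
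\end{proof}

\begin{example}
Suppose that the steps of $\pi$ are at positions
\[
2,\,3,\,2,\,\underline1,\,\underline2,\,\underline3,\,2,\,3,\,\underline4,\,3 .
\]
The steps $e_1,\dots,e_4$ are underlined, and one product quantifier enumerates them. The path has width $4$. The non-empty remaining pieces $(2,3,2)$, $(2,3)$ and $(3)$ have smaller width and are left to the recursion.\qed
\end{example}

\section{From Nested Two-Way Weighted Automata to the Logic}\label{sec:a2l}

We keep $\A$ and $G$ as above, and reduce arbitrary paths to unambiguous ones.

\begin{lemma}\label{lem:bound}
There is a number $N$, independent of $u$, such that no path of $G$ is a concatenation of more than $N$ ambiguous paths.
\end{lemma}
\begin{proof}
A \emph{cut} is the boundary between two adjacent positions. The \emph{crossing sequence} of a run at a cut lists, in chronological order, the move and target state of each step across the cut. Accepting runs are simple, so their crossing sequences have no repeated entry. There is thus a finite number $\gamma$ of possible sequences. We take $N=2\gamma|\Tr|$.

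We use the classical pasting property. If two accepting runs, possibly on different words, have the same non-empty crossing sequence at two cuts, then the left part of the first and the right part of the second form an accepting run on the pasted word. Indeed, split both runs after each step across the cut. In both, the pieces alternate between the two sides in the same pattern and meet in the same states. So the left pieces of the first run can be interleaved with the right pieces of the second.

Let $\pi_1\cdots\pi_m$ be a path with every $\pi_j$ ambiguous, and extend it to an accepting run $\rho$. For each $j$, choose a path $\pi'_j\ne\pi_j$ with the same endpoints as $\pi_j$. Call a cut \emph{extreme} if it is the leftmost or the rightmost cut with its crossing sequence in $\rho$. There are at most $2\gamma$ extreme cuts.

\emph{For every $j$, one of $\pi_j$ and $\pi'_j$ crosses an extreme cut.} Suppose not. Let $\chi$ be the non-empty crossing sequence of $\rho$ at the cut crossed by the first step of $\pi_j$. The two extreme cuts for $\chi$ lie on either side of that cut. They give a factorisation $u=vwv'$ such that $\pi_j$ and $\pi'_j$ both stay inside $w$. Replacing $\pi_j$ by $\pi'_j$ in $\rho$ gives an accepting run $\rho'$. Both $\rho$ and $\rho'$ have crossing sequence $\chi$ at both ends of $w$, and their sequences of steps in $w$ differ. By repeated pasting, we obtain accepting runs on $vw^nv'$ that follow, in each copy of $w$, whichever of $\rho$ and $\rho'$ we choose. These are $2^n$ distinct runs, which contradicts polynomial ambiguity for large $n$.

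Now choose, for each $j$, a step $e_j$ of $\pi_j$ or $\pi_j'$ across an extreme cut. If $j<j'$ then $\tgt(e_j)\preceq\src(e_{j'})$, so $e_j\ne e_{j'}$ by acyclicity. A step is determined by its transition and the cut it crosses. Hence $m\le2\gamma|\Tr|$.\qed
\end{proof}

\begin{proposition}\label{prop:main}
For every polynomially ambiguous aperiodic $r$-\NWA{} $\A$, there is a sentence $\Phi_\A$ such that $\sem{\Phi_\A}(\lmark u\rmark)=\sem\A(u)$ for all words $u$.
\end{proposition}
\begin{proof}
We use induction on $r$, over all alphabets. Each child $\B$ of $\A$, if there is any, is polynomially ambiguous and aperiodic, so it has a sentence $\Phi_\B$. Take a fresh variable $x$. In $\Phi_\B$, replace $P_{(a,1)}(y)$ by $P_a(y)\wedge y=x$, and $P_{(a,0)}(y)$ by $P_a(y)\wedge y\ne x$. The resulting formula gives the weight of a step at $x$ labelled by $\B$. All other steps have constant weights. So $\wt$ is definable, and by Lemma~\ref{lem:spine} so is $U$.

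Call a path \emph{critical} if it is ambiguous but becomes unambiguous when its last step is removed. The total weight of the critical paths from $c$ to $d$ is the definable function
\[
C(c,d)=[\neg\uniq(c,d)]\cdot\sum_e[\tgt(e)=d]\cdot U(c,\src(e))\cdot\wt(e).
\]
An unambiguous path has no critical prefix. An ambiguous path has exactly one, namely its shortest ambiguous prefix. Hence every path factorises in exactly one way as $\lambda_1\cdots\lambda_m\pi$, with every $\lambda_j$ critical and $\pi$ unambiguous, possibly empty. By Lemma~\ref{lem:bound}, $m\le N$.

View $C$ and $U$ as matrices indexed by the configurations of $G$. The accepting runs are the paths of $G$ from initial to final configurations, and they are all simple. By distributivity,
\begin{equation}\label{eq:total}
\sem\A(u)=\sum_{c\text{ initial}}\ \sum_{d\text{ final}}\bigl(U+CU+\dots+C^NU\bigr)(c,d).
\end{equation}
Definable matrices are closed under sums, and under products since $(MM')(c,d)=\sum_bM(c,b)\cdot M'(b,d)$. As $N$ does not depend on $u$, the right-hand side of \eqref{eq:total} is a sentence of \WFO.\qed
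\end{proof}

Proposition~\ref{prop:main} and Lemma~\ref{lem:markers} give $2\Rightarrow3$. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

The translation from automata to formulas comes down to the recursion \eqref{eq:spine} and the identity \eqref{eq:total}. The two hypotheses have separate roles. Aperiodicity serves only to define reachability, and polynomial ambiguity serves only to make $G$ acyclic and to bound $N$. The sweeping normal form, which carries most of the work in \cite{NM23}, follows by translating an automaton into a formula and back. We have not revisited the side result of \cite{NM23} on one-way automata.

An automaton with $|Q|$ states adds at most $|Q|$ nested product quantifiers to the formulas of its children. It would be interesting to know how far this number can be lowered.

\end{document}
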